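\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{principle}[theorem]{Principle}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\pr}{pr}
\newcommand{\X}{\mathbb X}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\CC}{\mathcal C}
\newcommand{\bb}{\mathbf b}

\begin{document}

\title{Propagating distortion from fibers in arbitrary extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67 (Primary), 20E36, 57K20 (Secondary)}
\keywords{subgroup distortion, quasiconvex subgroup, Cannon--Thurston map, convex cocompact subgroup, mapping class group, $\Aut(F_r)$}

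\begin{abstract}
Let $G_1$ be a hyperbolic extension of a closed surface group or free group $K$ by a convex cocompact group, and let $H<G_1$ be quasiconvex of infinite index. Mj and Sardar proved that $H$ stays quasiconvex in every larger extension of the same kind. We allow any finitely generated $G$ between $G_1$ and $\Aut(K)$. One finitely generated subgroup of $H\cap K$ controls the distortion of $H$ in all such $G$, and gives a criterion for strong quasiconvexity that contains their theorem. The distortion of $H$ in $\Aut(K)$ is exponential or polynomially bounded. For surface groups we compute it exactly: it is $e^n$ or $n^d$ for an explicit integer $d$. Every $d$ occurs.
\end{abstract}
\maketitle

\section{Introduction}
This paper develops the following principle.

\begin{principle}
A quasiconvex subgroup of a hyperbolic subbundle owes its distortion in the ambient bundle to a finitely generated subgroup of the fiber, whether or not the ambient bundle is hyperbolic.
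\end{principle}

We work with two kinds of fiber group $K$, each with a hyperbolic graph $\CC$ on which $\Out(K)$ acts:
\begin{enumerate}
\item $K=\pi_1(\Sigma)$ for a closed orientable hyperbolic surface $\Sigma$, and $\CC$ is the curve graph. Here $\Aut(K)$ is the extended mapping class group of $\Sigma$ with a marked point.
\item $K=F_r$ is free of rank $r\ge3$, and $\CC$ is the free factor graph.
\end{enumerate}
Identifying $K$ with its group of inner automorphisms, we have
$$1\to K\longrightarrow \Aut(K)\stackrel{\pi}{\longrightarrow}\Out(K)\to1 .$$
Throughout, $Q_1<\Out(K)$ is convex cocompact: its orbit maps to $\CC$ are qi embeddings. It may be finite. We assume that $G_1=\pi^{-1}(Q_1)$ is hyperbolic. This is automatic for surfaces \cite{Ham}, and for free groups it means that $Q_1$ is purely atoroidal \cite{DT1}. Finally, \emph{$H<G_1$ is quasiconvex of infinite index, and $H_0=H\cap K$.}

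A line of work begun by Scott and Swarup \cite{SS,Mi3,DKL,DT2,MR} shows that finitely generated infinite index subgroups of $K$ are quasiconvex in $G_1$. Mj and Sardar \cite[Theorem 1.2]{MS} proved that $H$ is quasiconvex in $G=\pi^{-1}(Q)$ whenever $Q\ge Q_1$ is convex cocompact and $G$ is hyperbolic. For non-hyperbolic $G$, the closest results concern $\Aut(\pi_1\Sigma)$. There $K$ is exponentially distorted \cite{BFP}, while $H$ is convex cocompact, hence undistorted, if it is purely pseudo-Anosov \cite{KLS,DKL}. For distortion in free-by-cyclic groups with linearly growing monodromy, see \cite{Ngu}. Our purpose is to treat every $H$ and every finitely generated $Q$.

A small example shows that the conclusion must change. Let $G_1$ be a fibered hyperbolic $3$-manifold group, let $a,b$ be simple loops on the fiber that cross once, and let $H=\langle a,b^2\rangle$. The twist $a\mapsto ab^2$ preserves $H$. So $(ab^{2n})^n$ has length about $n^2$ in $H$, but length $O(n)$ in $\Aut(K)$.

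Write $\Delta_H^G(n)=\max\{|h|_H: h\in H,\ |h|_G\le n\}$. As usual, $f\preceq g$ means $f(n)\le Cg(Cn)+Cn$ for some $C$, and $f\simeq g$ means $f\preceq g\preceq f$. A subgroup is \emph{strongly quasiconvex} \cite{Tra} if quasigeodesics with endpoints in it stay within a distance of it that depends only on their constants. The \emph{limit set} of $Q$ is the set of $\mathbb R$-trees $T$ at which a fixed $Q$-orbit in Teichm\"uller space or Outer space accumulates. We write $L(T)$ for the dual lamination.

\begin{theorem}\label{thm-general}
There is a finitely generated subgroup $A<H\cap K$ such that the following hold for every finitely generated $Q$ with $Q_1\le Q\le\Out(K)$, where $G=\pi^{-1}(Q)$.
\begin{enumerate}
\item $\Delta_A^G(n)\preceq\Delta_H^G(n)\preceq n\,\Delta_A^G(n)$.
\item If $A$ carries no leaf of $L(T)$ for any $T$ in the limit set of $Q$, then $H$ is a coarse Lipschitz retract of $G$ and is strongly quasiconvex in $G$.
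\end{enumerate}
\end{theorem}

If $Q$ is convex cocompact and $G$ is hyperbolic, the leaves in (2) are Cannon--Thurston leaves for $(K,G)$ (see Section \ref{sec-lam}). The group $A$ carries none of them, by the Scott--Swarup theorems. Thus (2) contains the theorem of Mj and Sardar.

Distortion is greatest when $G=\Aut(K)$, so upper bounds there hold for every $Q$. Call a subgroup of $K$ \emph{expanding} if it contains a finitely generated subgroup $B$ such that some $\phi\in\Aut(K)$ satisfies $\phi(B)=B$ and makes a conjugacy class of $B$ grow exponentially.

\begin{theorem}\label{thm-gap}
If $H\cap K$ is expanding, then $\Delta_H^{\Aut(K)}(n)\simeq e^n$. Otherwise $\Delta_H^{\Aut(K)}$ is bounded by a polynomial.
\end{theorem}

For surfaces we determine the distortion function.

\begin{defn}\label{defn-depth}
Let $c_1,\dots,c_k$ be closed geodesics of $\Sigma$, each crossing the next, with $c_2,\dots,c_k$ simple. Let $Y_1$ be a closed geodesic over $c_1$ in the cover $H_0\backslash\HH$. Let $Y_i$ be the union of $Y_{i-1}$ and all components of the preimage of $c_i$ that cross $Y_{i-1}$. If all these components are closed, we have a \emph{chain} of length $k$. The \emph{depth} $d(H)$ is the supremum of the lengths of chains. We put $d(H)=1$ if $H_0$ is trivial.
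\end{defn}

Call a subgroup of $\pi_1(\Sigma)$ \emph{thin} if it contains no conjugate of a finite index subgroup of $\pi_1(W)$, for any connected essential subsurface $W\subseteq\Sigma$ other than an annulus or a pair of pants.

\begin{theorem}\label{thm-exact}
Let $K=\pi_1(\Sigma)$. If $H\cap K$ is thin, then $d(H)<\infty$ and
$$\Delta_H^{\Aut(K)}(n)\simeq n^{d(H)} .$$
Otherwise $d(H)=\infty$ and $\Delta_H^{\Aut(K)}(n)\simeq e^n$. In particular, $H$ is undistorted in every finitely generated $G$ between $G_1$ and $\Aut(K)$ if and only if $d(H)=1$.
\end{theorem}

Every function $n^d$ with $d\ge1$ an integer occurs, for every $K$ and $Q_1$ (Proposition \ref{prop-examples}). For free fibers we do not determine the degree in general; see Problem \ref{prob}.

The argument of \cite{MS} rests on a Cannon--Thurston map for $(G_1,G)$, which is not available here. We use instead a retraction $G\to G_1$ built from Mosher's sections. It is far from Lipschitz, but it turns each edge of $G$ into a uniform quasigeodesic of $G_1$ lying in a single fiber (Proposition \ref{prop-rung}). It remains to estimate how long such paths stay near $H$. For free groups we do this with Stallings folds. For surfaces we decompose the paths into nested spirals and bound the total number of turns in the outermost ones.

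\section{Ladders and subgroups of the fiber}
Unless stated otherwise, $C$ and $O(1)$ denote constants that depend only on the groups and other fixed choices. They may change from line to line. Generating sets of extensions contain one of $K$, and quotients get the image generating sets. We use standard facts on quasigeodesics and nearest point projections in hyperbolic spaces without comment.

\subsection{Preliminaries}\label{sec-prel}
In this subsection $K=F_2$ is also allowed. Let $\X$ be $\widetilde\Sigma=\HH$ or the Cayley tree of $K$, with base point $o$. The \emph{fiber} over $q\in\Out(K)$ is the coset $\pi^{-1}(q)=gK$, regarded as a copy of the Cayley graph of $K$.

Let $a,b\in K$ be two letters, or two simple loops crossing once. Let $\tau_0=(a^+,a^-,b^+)$ be the indicated triple of fixed points in $\partial K$. Choose a $K$-equivariant map $\bb$ from ordered triples of distinct points of $\partial K$ to $K$, such that $\bb(\tau_0)=1$ and $\bb(\tau)o$ is uniformly close to the barycenter of $\tau$. In the tree we take the barycenter itself. Following Mosher \cite{Mos}, define a section of $\pi$ by
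$$s_\tau(\pi g)=g\,\bb(g^{-1}\tau).$$
Then $g\,s_\tau(q)=s_{g\tau}(\pi(g)q)$ and $s_{g\tau_0}(\pi g)=g$. A geodesic from $s_\tau(q)$ to $s_{\tau'}(q)$ in the fiber over $q$ is a \emph{rung}, written $\sigma_q(\tau,\tau')$. As $q$ varies, the rungs form one of Mitra's ladders \cite{Mi2}.

\begin{lemma}\label{lem-ladder}
Let $Q<\Out(K)$ be finitely generated and $G=\pi^{-1}(Q)$. The maps $s_\tau:Q\to G$ are uniformly Lipschitz. If $g\in G$, $s$ is a generator of $G$, $q\in Q$ and $m=d_Q(q,\pi g)+1$, then $\sigma_q(g\tau_0,gs\tau_0)$ has length at most $C^m$ and lies within distance $Cm$ of $g$ in $G$.
\end{lemma}

\begin{proof}
Right multiplication by a generator is a uniform quasi-isometry between adjacent fibers, and quasi-isometries coarsely preserve barycenters and geodesics. So it takes sections close to sections and rungs close to rungs. Apply this along a geodesic from $q$ to $\pi g$, where the rung joins $g$ to $g\,\bb(s\tau_0)$.
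\end{proof}

\begin{lemma}\label{lem-axes}
For each $s\in\Aut(K)$ there is a finite set $X\subset K$, consisting of simple loops or of primitive elements, with the following property. For every $g\in\Aut(K)$, the image in $\X$ of $\sigma_1(g\tau_0,gs\tau_0)$ lies within a distance independent of $g$ of the union of the axes of the $g(x)$, $x\in X$. In the free case it lies in this union.
\end{lemma}

\begin{proof}
The rung starts near the axis of $g(a)$ and ends near that of $gs(a)$; in a tree, on them. A connected union of boundedly many lines is uniformly quasiconvex, and is convex in a tree. So it suffices to connect these two axes.

For a surface, the lifts of a filling system of simple closed geodesics form a connected set that every axis crosses. Finitely many of them therefore connect the axes of $a$ and $s(a)$, and $g$ preserves crossings (compare \cite{KLS}). For a free group, Nielsen moves give a sequence from $a$ to $s(a)$ in which consecutive elements $u,v$ belong to a common basis. Put all such $u$, $v$, $uv$ in $X$. If the axes of $g(u)$ and $g(v)$ are disjoint, the axis of $g(uv)$ meets both.
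\end{proof}

\subsection{Finitely generated subgroups from paths in a fiber}
The next lemma is a uniform version of \cite[Proposition 2.8]{MS}. Neighborhoods $N_D$ are taken in $G_1$.

\begin{lemma}\label{lem-A}
For each $D$ there are a finitely generated $A<H_0$ and a finite set $E\subset G_1$ such that every path in a fiber that lies in $N_D(H)$ has its vertices in $hAE$ for some $h\in H$.
\end{lemma}

\begin{proof}
Let $E_0$ be the ball of radius $D$. Choose a finite set $\Phi\subset H$ that contains $1$ and maps bijectively onto $\pi(H)\cap\pi(E_0E_0^{-1})$. Let $A$ be generated by the elements of $K$ of the form $fhf'^{-1}$, with $f,f'\in\Phi$, $h\in H$ and $|h|_{G_1}\le 2D+1$. Write the vertices of the path as $h_ie_i\in HE_0$. Then $h_0^{-1}h_i=a_if_i$ with $a_i\in H_0$ and $f_i\in\Phi$. Here $a_0=1$, and $a_i^{-1}a_{i+1}$ is a generator of $A$. Take $E=\Phi E_0$.
\end{proof}

\begin{lemma}\label{lem-SS}
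Every finitely generated subgroup of $H_0$ is undistorted in $K$, in $G_1$ and in $H$.
\end{lemma}

\begin{proof}
The limit set of $K$ is all of $\partial G_1$, and that of $H$ is not. So $[K:H_0]=\infty$. Finitely generated infinite index subgroups of $K$ are undistorted in $G_1$ \cite{DKL,DT2,MR}, hence in finitely generated intermediate groups.
\end{proof}

\section{Laminations and the Cannon--Thurston map}\label{sec-lam}
Let $q\X$ denote $\X$ with the action precomposed by $g^{-1}$, where $\pi g=q$. We define limit sets using these points. For free groups, $L(T)$ is the dual lamination of \cite{CHL}. For surfaces, it is the set of lines that do not cross the measured lamination dual to $T$. In both cases it is a closed $K$-invariant set of pairs of points of $\partial K$. Translation length extends to a continuous pairing of trees with currents, and a current of length zero in $T$ is supported in $L(T)$ \cite{Bon,KL1,KL2}. A finitely generated subgroup \emph{carries} a line if its limit set contains both endpoints.

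The inclusion $K\to G_1$ extends continuously to the Gromov compactifications \cite{Mi2}. A line whose endpoints are identified by this extension is a \emph{CT leaf}. Fix a vertex $v\in\CC$. Each $\xi\in\partial Q_1\subset\partial\CC$ is represented by an arational tree $T_\xi$. We need two known facts.

\begin{theorem}\label{thm-known}
\begin{enumerate}
\item The set of CT leaves is $\bigcup_{\xi\in\partial Q_1}L(T_\xi)$.
\item Let $q_i\X$ converge projectively to $T$, and let $\xi\in\partial Q_1$. If $L(T)$ meets $L(T_\xi)$, then $q_iv\to\xi$. Conversely, if $q_iv\to\xi$, then $L(T)=L(T_\xi)$.
\end{enumerate}
\end{theorem}

For (1) see \cite{Mi1,LMS,MR} and \cite{DKT}. For surfaces, (2) follows from \cite{Kla}, since a geodesic that does not cross a minimal filling lamination accumulates on all of it. For free groups, $T_\xi$ is free \cite{DKT}, so a common leaf forces $L(T)=L(T_\xi)$ by \cite[Proposition 4.2, Corollary 4.3]{BR}. Then (2) follows from the description of $\partial\CC$ in \cite{BR}.

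\subsection{Limits of rungs}

\begin{lemma}\label{lem-limit}
There is a function $\Lambda:\Out(K)\to(0,\infty)$, with finite sublevel sets, such that the following holds. Suppose that $\Lambda(q_i)\to\infty$, that $q_i\X\to T$ projectively, and that $|\sigma_{q_i}(\tau_i,\tau_i')|\le\Lambda(q_i)$. If subpaths of $\sigma_1(\tau_i,\tau_i')$ converge to a line $\ell$, then the closure of $K\ell$ meets $L(T)$.
\end{lemma}

\begin{proof}
We first define $\Lambda$ so that translation lengths satisfy
\begin{equation}\label{eq-short}
\|k^{-1}k'\|_{q\X}\le C\bigl(\Lambda(q)+|\sigma_q(\tau,\tau')|+1\bigr)\qquad\text{for all }k,k'\in\sigma_1(\tau,\tau').
\end{equation}

For free groups, let $\Lambda(q)$ be the least Lipschitz constant of an equivariant map $f:\X\to q\X$. It is the largest stretch factor among a fixed finite set of elements \cite{FrM}. By bounded cancellation \cite[Lemma 3.1]{BFH1}, $f$ takes geodesics to within $C\Lambda(q)$ of geodesics, and hence does the same for barycenters. So $f(\sigma_1(\tau,\tau'))$ has diameter at most $|\sigma_q(\tau,\tau')|+C\Lambda(q)$.

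For surfaces, regard the Liouville current of $q\X$ as a measure on the lines of $\X$. Let $\Lambda(q)$ be the mass of the lines meeting a fixed compact fundamental domain. The left side of \eqref{eq-short} is at most the mass of the lines meeting $[ko,k'o]$. Those passing near $ko$, $k'o$ or one of the two barycenters have mass at most $C\Lambda(q)$. Each of the others separates two points of $\tau$ from two points of $\tau'$. In $q\X$ such a line passes near the segment joining the two barycenters. So these lines have mass at most $C(|\sigma_q(\tau,\tau')|+1)$.

In both cases $q_i\X/\Lambda(q_i)$ subconverges to a nonzero multiple of $T$. Hence $\|k^{-1}k'\|_T$ is bounded for $k,k'\in\ell$. Choose $k_m,k_m'\in\ell$, at distance at least $m$, around which $\ell$ reads the same word of radius $m$. The translates of $[k_m,k_m']$ by powers of $k_m'k_m^{-1}$ form a path whose subpaths of length $m$ are translates of subpaths of $\ell$. So the counting currents of $k_m'k_m^{-1}$, divided by $d(k_m,k_m')$, subconverge to a nonzero current supported in the closure of $K\ell$. This current has length zero in $T$.
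\end{proof}

\subsection{Rungs over nearest points}
For $q\in\Out(K)$ choose $\bar q\in Q_1$ so that $\bar qv$ is a nearest point of $Q_1v$ to $qv$. Do this $Q_1$-equivariantly, with $\bar 1=1$. The map $q\mapsto\bar q$ is Lipschitz on each finitely generated subgroup. We say \emph{for almost all $q$} to mean for all $q$ outside finitely many cosets $Q_1q$. Part (3) below is closely related to the width theorems of \cite{DKL,DT2}. A \emph{simple line} is a lift to $\HH$ of a simple closed geodesic.

\begin{prop}\label{prop-rung}
There is $C_0$, depending only on $G_1$, with the following properties.
\begin{enumerate}
\item Let $R\ge0$. For almost all $q$, every rung $\sigma_{\bar q}(\tau,\tau')$ with $|\sigma_q(\tau,\tau')|\le R$ is a $C_0$-quasigeodesic of $G_1$. For the other $q$, these rungs have length bounded in terms of $R$.
\item Let $e\in\Out(K)$. For almost all $q$ we have $d_{Q_1}(\bar q,\overline{qe})\le C_0$.
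\item For each simple line $\ell$ there is $y\in G_1$ such that $y\gamma$ is a $C_0$-quasigeodesic of $G_1$, where $\gamma$ is a geodesic of $K$ with the same endpoints as $y^{-1}\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Fibers are uniformly properly embedded in $G_1$. By the local-to-global principle, it therefore suffices to bound, independently of $R$, the Gromov products $(x|x')_z$ in $G_1$ of points $x,z,x'$ that occur in this order on such a rung.

Suppose there is no bound. Then for each $i$ there are $R_i$ and infinitely many cosets that give a product larger than $i$. Translate by $z^{-1}$, so that $z=1$ and $\bar q=1$. We can then choose $q=q_i$ with $\Lambda(q_i)\ge R_i+i$. Along a subsequence, $q_i\X\to T$ and the subpaths from $x$ to $x'$ converge to a CT leaf. By Lemma \ref{lem-limit} and Theorem \ref{thm-known}, $q_iv$ converges to a point of $\partial Q_1$. This is impossible, since $v$ is a nearest point to $q_iv$ in the quasiconvex set $Q_1v$. On the exceptional cosets $q^{-1}\bar q$ takes finitely many values, which gives the last assertion.

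(2) Let $\pi g=q$, $\tau=g\tau_0$ and $\tau'=ga^l\tau_0$. Every rung between $\tau$ and $\tau'$ has length at least $l/C$. Those over $q$ and $qe$ have length bounded in terms of $l$ and $e$. So for almost all $q$, the rungs over $\bar q$ and $\overline{qe}$ are uniform quasigeodesics. Together with the two sections over a geodesic $[\bar q,\overline{qe}]$ they form a quasigeodesic quadrilateral. A section comes close to the fiber over $\bar q$ only near its own point in that fiber. So if $l$ is large, the midpoint of the first rung is close to the second rung.

(3) Write $\ell$ as the axis of $g(x)$, with $x$ in a fixed finite set. Let $q=\pi g$ and choose $y$ over $\bar q$. Fix a triple $\tau$ containing $x^+$ and $x^-$. The points $s_{gx^i\tau}(\bar q)$ lie near $y\gamma$, one period apart. For fixed $l$, the rung between $gx^i\tau$ and $gx^{i+l}\tau$ has bounded length over $q$. By (1) with $l$ large, $y\gamma$ is a local, hence global, uniform quasigeodesic for almost all $q$. The remaining $q$ give finitely many lines up to translation by $G_1$, and each is a quasi-axis of an element of infinite order.
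\end{proof}

\section{Distortion in larger extensions}

\subsection{Arbitrary extensions}
Let $Q\ge Q_1$ be finitely generated and $G=\pi^{-1}(Q)$. Define a $G_1$-equivariant retraction
$$\rho:G\to G_1,\qquad \rho(g)=s_{g\tau_0}(\overline{\pi g}).$$
Fix $D$ large compared with $C_0$, the hyperbolicity constant of $G_1$ and the quasiconvexity constant of $H$. Let $A$ and $E$ be given by Lemma \ref{lem-A}. They do not depend on $Q$.

\begin{lemma}\label{lem-pieces}
Let $1=g_0,\dots,g_n=h$ be an edge path in $G$ with $h\in H$, and let $\gamma$ be a geodesic of $G_1$ from $1$ to $h$. There are subpaths $\sigma_j$, possibly empty, of the rungs $\sigma_{\overline{\pi g_j}}(g_j\tau_0,g_{j+1}\tau_0)$ such that
$$|h|_H\le Cn+C\sum_j|\sigma_j| .$$
The nonempty $\sigma_j$ are $C_0$-quasigeodesics contained in $N_D(H)$. They are at Hausdorff distance at most $D$ from subsegments $J_j\subset\gamma$ with disjoint interiors.
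\end{lemma}

\begin{proof}
The $j$th rung starts at $\rho(g_j)$ and ends within $O(1)$ of $\rho(g_{j+1})$. By Proposition \ref{prop-rung}(1), it is a $C_0$-quasigeodesic or has length $O(1)$. Let $\gamma(t_j)$ be a nearest point of $\gamma$ to $\rho(g_j)$, and put $T_j=\max_{i\le j}t_i$. The intervals $[T_j,T_{j+1}]$ subdivide $[0,|\gamma|]$, and each nondegenerate one lies in $[t_j,t_{j+1}]$. Remove a suitable length $O(1)$ from both ends of each interval. If anything remains, it is a segment $J_j$ that fellow travels a subpath $\sigma_j$ of the $j$th rung, at a distance depending only on $C_0$ and $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
(1) The lower bound follows from Lemma \ref{lem-SS}. For the upper bound, apply Lemma \ref{lem-pieces} with $n=|h|_G$. Since $d_Q(\pi g_j,\overline{\pi g_j})\le Cn$, Lemma \ref{lem-ladder} shows that $\sigma_j$ has diameter at most $Cn$ in $G$. By Lemma \ref{lem-A}, its endpoints are then at distance at most $C\Delta_A^G(Cn)+C$ in $G_1$. This bounds $|\sigma_j|$, and we sum over $j$.

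(2) We claim that there is $C_1$ such that, for each $R$ and almost all $q\in Q$, the rungs in Proposition \ref{prop-rung}(1) have no subpath of length $C_1$ in $N_D(H)$. Otherwise take such subpaths with lengths tending to infinity, and translate their midpoints to $1$. As in the proof of that proposition, we can arrange the hypotheses of Lemma \ref{lem-limit}, with $T$ in the limit set of $Q$. By Lemma \ref{lem-A}, a subsequence of the translated subpaths lies in $e^{-1}AE\cap K$ for one $e\in E$. So the limit line $\ell$ is carried by $e^{-1}Ae$, and every line in the closure of $K\ell$ is carried by a $K$-conjugate of this group. Hence $A$ carries a leaf of $L(\pi(e)T)$. The limit set is $Q$-invariant, so this is a contradiction.

Let $\Pi:G\to H$ be $\rho$ followed by nearest point projection to $H$ in $G_1$. Fix $x\in G$. For almost all $\pi g$, a $C_0$-quasigeodesic rung joins $\rho(g)$ to a point uniformly close to $\rho(gx)$, by Proposition \ref{prop-rung}(1),(2). The claim then gives
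\begin{equation}\label{eq-contract}
d_G(\Pi g,\Pi(gx))\le C_2 ,
\end{equation}
with $C_2$ independent of $x$. For the remaining $g$, the elements $g^{-1}\rho(g)$ and $g^{-1}\rho(gx)$ take finitely many values. So the left side of \eqref{eq-contract} is always bounded in terms of $x$, and $\Pi$ is a coarse Lipschitz retraction. Moreover, a segment of $G_1$ far from $H$ has uniformly bounded projection to $H$. So, after increasing $C_2$, \eqref{eq-contract} holds whenever $d_G(g,H)$ is large enough in terms of $x$.

Given $\lambda\ge1$, fix an integer $R\ge2\lambda C_2$. Choose $R'$ so that \eqref{eq-contract} holds when $|x|_G\le R$ and $d_G(g,H)\ge R'$. Consider a $\lambda$-quasigeodesic edge path of length $t$ that stays at distance at least $R'$ from $H$ and has endpoints at distance $R'$. Comparing its endpoints with their images under $\Pi$ gives
$$t/\lambda-\lambda\le C(R'+1)+C_2(t/R+1).$$
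This bounds $t$, so $H$ is strongly quasiconvex.
\end{proof}

\begin{lemma}\label{lem-exp}
If $H_0$ is expanding, then $\Delta_H^{\Aut(K)}(n)\simeq e^n$.
\end{lemma}

\begin{proof}
For suitable $x\in B$, the elements $\phi^n(x)=\phi^nx\phi^{-n}$ have length $O(n)$ in $\Aut(K)$ and exponential length in $B$. They have exponential length in $H$ by Lemma \ref{lem-SS}. Conversely, $K$ is at most exponentially distorted in $\Aut(K)$, by Lemma \ref{lem-ladder} with $q=1$. The same then holds for $A$, and for $H$ by Theorem \ref{thm-general}(1).
\end{proof}

\subsection{Free group fibers}
Let $F$ be free of rank $r\ge2$, and let $|\cdot|_*$ denote word length in $\Aut(F)$. We use three known facts.
\begin{enumerate}
\item[(a)] Cyclic subgroups of $\Aut(F)<\Out(F*\mathbb Z)$ are undistorted \cite{Ali}.
\item[(b)] If $F'<F$ is generated by at least two of the letters, then $|x|_{\Aut(F')}\le C|x|_*$ for $x\in F'$. This comes from the retraction of Handel and Mosher \cite{HM}. Passing from a pointed free $F$-tree to its minimal $F'$-subtree, with the projected base point, respects collapses. So it gives an $F'$-equivariant Lipschitz map between the spines on which $\Aut(F)$ and $\Aut(F')$ act geometrically.
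\item[(c)] A subset of a basis with total length $\lambda$ is carried to a set of letters by an automorphism of word length at most $C\lambda$. This follows from Whitehead's algorithm \cite[I.4]{LS}.
\end{enumerate}

\begin{prop}\label{prop-free}
If $A<F$ is finitely generated and not expanding, then $\Delta_A^{\Aut(F)}$ is bounded by a polynomial.
\end{prop}

\begin{proof}
We use induction on $r$. Let $V$ be the vertex set of the Stallings graph of $A$ \cite{Sta}. Reading a reduced word $u$ in this graph defines a partial injection $\mu(u)$ of $V$. Call $u$ \emph{readable} if $\mu(u)$ is nonempty.

\smallskip\noindent\emph{Step 1: reduction to primitive words.}
Let $g_0,\dots,g_n$ be a geodesic of $\Aut(F)$ from $1$ to $x\in A$. The rungs $\sigma_1(g_j\tau_0,g_{j+1}\tau_0)$ cover the segment $[1,x]$ of the Cayley tree. By Lemma \ref{lem-axes}, this segment is a union of at most $Cn$ subsegments, each lying in one rung and on the axis of one primitive element. Let $\omega$ be the label of such a subsegment. It is readable, and it is a prefix of a power of a cyclically reduced primitive word $w$. By Lemma \ref{lem-ladder}, every subword $u$ of $\omega$ has $|u|_*\le Cn$. It suffices to bound $|\omega|$ by a polynomial in $n$.

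\smallskip\noindent\emph{Step 2: folding.}
Take a rose whose petals are labeled by a basis containing $w$. Then $\omega$ is read by a path around the petal $w$; subdivide at its endpoint. Whenever two oriented edges leave a vertex with the same first letter, fold them along their longest common prefix. Each fold is a homotopy equivalence that decreases the total label length. We obtain a sequence
$$\Gamma_m\to\Gamma_{m-1}\to\dots\to\Gamma_0$$
ending at the standard rose. Edges are labeled by nonempty reduced words, and each edge maps to a path of at most three edges with the same label. Every vertex, except for the images of the initial ones, has three outgoing edges with distinct first letters. Since $\Gamma_t$ has rank $r$, it has boundedly many edges.

Let $\omega_t$ be the image in $\Gamma_t$ of the path reading $\omega$. Let $\Theta_t$ be the subgraph that it covers, and $\lambda_t$ the greatest label length in $\Theta_t$. Thus $\lambda_0=1$ and $\lambda_{t+1}\le3\lambda_t$. The petal $w$ maps to an immersed loop of $\Gamma_t$, whose image is a core graph containing $\Theta_t$. Hence a connected subgraph of $\Theta_t$ that omits an edge of $\Theta_t$ has rank less than $r$.

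The \emph{state} at time $t$ is the isomorphism type of the following data: the graph $\Theta_t$, the partial injections $\mu(e)$ given by its edge labels, and the set of turns taken by $\omega_t$. The number of states is bounded in terms of $A$. A state determines a finite graph $\widehat\Theta_t$ immersed in $\Theta_t$. Its vertices are the pairs $(p,z)$, with $p$ a vertex of $\Theta_t$ and $z\in V$. An edge $e$ from $p$ to $p'$ lifts to an edge from $(p,z)$ to $(p',z\mu(e))$ whenever $z\mu(e)$ is defined. The path $\omega_t$ lifts to $\widehat\Theta_t$. Reading labels identifies the fundamental group of each component of $\widehat\Theta_t$ with a subgroup of a conjugate of $A$.

\smallskip\noindent\emph{Step 3: paths of lower rank.}
We claim that there is a polynomial $P$, depending only on $A$, with the following property. If a subpath $\eta$ of $\omega_t$ lies in a connected subgraph $\Theta'\subset\Theta_t$ of rank less than $r$, then $\eta$ has at most $P(n+\lambda_t)$ edges.

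Lift $\eta$ to the preimage of $\Theta'$ in $\widehat\Theta_t$, and close it up there with boundedly many edges. This gives an element $x'$ of the fundamental group $A'$ of a component of that preimage, and $\eta$ has at most $C|x'|_{A'}+C$ edges. Here $A'$ lies in the free factor $F'=\pi_1(\Theta')$ of $F$. Automorphisms of $F'$ extend to $F$, so $A'$ is not expanding in $F'$.

By Step 1, $|x'|_*\le C(n+\lambda_t)$. A spanning tree gives a basis of $F'$ of total label length at most $C\lambda_t$. By (c) and (b), $x'$ has length at most $C(n+\lambda_t)$ in $\Aut(F')$, with respect to the generators defined by this basis. Only finitely many abstract pairs $(F',A')$ with such a basis occur. So the claim follows by induction if $F'$ has rank at least two. In rank one use (a) in place of (b) and the induction. Rank zero is trivial.

\smallskip\noindent\emph{Step 4: a repeated state.}
Suppose that $t<t'$ have the same state. Compose an isomorphism $\Theta_t\to\Theta_{t'}$ with the folding map to obtain $f:\Theta_t\to\Theta_t$. The groups $\pi_1(\Theta_{t'})\le\pi_1(\Theta_t)$ are free factors of equal rank, so $f$ is a homotopy equivalence. It sends edges to subpaths of $\omega_t^{\pm1}$, and turns taken by $\omega_t$ to turns taken by $\omega_t$. So there is no cancellation in any $f^k(e)$. Also $\mu(f(e))=\mu(e)$, so $f$ lifts to a self-map $\hat f$ of $\widehat\Theta_t$.

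Suppose that the transition matrix of $f$ has spectral radius greater than $1$. Then there is an exponentially growing edge $e$ such that some $f^k(e)$ crosses $e$ more than $2|V|$ times. This path lifts to $\widehat\Theta_t$, where it crosses some lift of $e$ twice in the same direction. The portion between these crossings is a loop that projects to a loop through $e$ using only turns of $\omega_t$. Its iterates under $\hat f$ are therefore immersed and grow exponentially. One iterate lies in a component preserved by a power of $\hat f$. Let $B$ be the fundamental group of this component. The corresponding power of $f$ extends to $\phi\in\Aut(F)$ with $\phi(B)\le B$. For finitely generated $B$ this forces $\phi(B)=B$ \cite[Lemma 6.0.6]{BFH2}. So $A$ is expanding, a contradiction.

Thus each irreducible diagonal block of the transition matrix is zero or a permutation matrix. An edge $e_0$ of a top block is crossed at most once by each $f(e)$. So $f(e)$ consists of at most one copy of $e_0$ and at most two paths to which Step 3 applies. Hence
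$$\lambda_{t'}\le\lambda_t\bigl(2P(n+\lambda_t)+1\bigr).$$

\smallskip\noindent\emph{Step 5: conclusion.}
Starting from $t=0$, pass to the last time with the same state, increase the time by one, and repeat. We reach $m$ in boundedly many moves, so $\lambda_m$ is bounded by a polynomial in $n$. Since $\Theta_m$ lies in a circle, Step 3 gives $|\omega|\le\lambda_mP(n+\lambda_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap} for free groups]
The expanding case is Lemma \ref{lem-exp}. Otherwise apply Proposition \ref{prop-free} and Theorem \ref{thm-general}(1) with $Q=\Out(K)$.
\end{proof}

\subsection{Surface group fibers}
Let $K=\pi_1(\Sigma)$. Passing to subgroups of index at most two, we may assume that $G_1$ lies in the orientation preserving subgroup $\Aut^+(K)$. Call a line of $\HH$ \emph{periodic} if it is the axis of an element of $H_0$.

\medskip\noindent{\bf Twist coordinates:}
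Let $\ell$ be an oriented simple line, and let $|\ell|$ be the length of the closed geodesic that it covers. For $\xi\in\HH\cup\partial\HH$, let $p_\ell(\xi)\in[-\infty,\infty]$ be the signed distance from the projection of $o$ on $\ell$ to the projection of $\xi$, divided by $|\ell|$. The \emph{winding} of a line or segment about $\ell$ is the length of its image under $p_\ell$. Comparing endpoints gives two facts. A simple line disjoint from $\ell$ has winding at most $1$. If two lines cross $\ell$ and their windings differ by more than $1$, then one of them crosses a translate of the other under the stabilizer of $\ell$.

Let $g\in\Aut^+(K)$. On each of the two arcs of $\partial K$ bounded by the endpoints of $g^{-1}\ell$, the functions $p_\ell\circ g$ and $p_{g^{-1}\ell}$ are increasing coordinates in which a generator of the stabilizer acts by $+1$. So their difference is within $1$ of a constant. Call this constant $t_\ell^-(g)$ on the left and $t^+_\ell(g)$ on the right.

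Fix the attracting point $\zeta$ of an element of $K$ whose geodesic fills $\Sigma$, and put $\theta_\ell(g)=p_\ell(g\zeta)$. The following hold with constants independent of $\ell$.

\begin{enumerate}
\item[(T1)] \emph{The functions $t_\ell^\pm$ are Lipschitz on $\Aut^+(K)$.} Indeed $t^\pm_\ell(gs)=t^\pm_\ell(g)+t^\pm_{g^{-1}\ell}(s)+O(1)$. For a generator $s$ the second term is bounded, since quasi-isometries coarsely commute with projections to lines.
\item[(T2)] \emph{The difference $t^+_\ell(g)-t^-_\ell(g)$ changes by $O(1)$ when $\ell$ is replaced by a $K$-translate or is reversed. It is bounded for $g\in G_1$.} For the first statement, note that $p_{k\ell}\circ k-p_\ell$ is constant for $k\in K$, and that reversal changes both the sign and the sides. For the second, the difference is coarsely the annular projection distance between a fixed marking and its image under $\pi g$. These distances are bounded on convex cocompact groups \cite{KeL}.
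\item[(T3)] \emph{We have $\theta_\ell(g)=t^\pm_\ell(g)+O(1)$, where the sign records the side of $\ell$ containing $g\zeta$.} It suffices to bound $p_\ell(\zeta)$ over all $\ell$. If it were unbounded, simple lines would converge to the filling axis, which crosses one of its translates.
\end{enumerate}
Hence $\theta_\ell$ is uniformly Lipschitz on $G_1$. Moreover, for $y\in G_1$, $\xi\in\partial K$ and $k\in K$,
\begin{equation}\label{eq-shift}
\begin{aligned}
p_{y\ell}(y\xi)&=p_\ell(\xi)+\theta_{y\ell}(y)+O(1),\\
\theta_{y\ell}(yk)&=p_\ell(ko)+\theta_{y\ell}(y)+O(1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem-proj}
There are $M_0$ and $N$ such that the following hold for every simple line $\ell$, covering a geodesic $c$.
\begin{enumerate}
\item Along each geodesic of $G_1$, the function $\theta_\ell$ is within $O(1)$ of a monotone function.
\item The line $\ell$ is periodic if $|\theta_\ell(h)-\theta_\ell(h')|\ge M_0$ for some $h,h'\in H$. It is also periodic if some periodic line has winding at least $M_0$ about it.
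\item The closed components of the preimage of $c$ in $H_0\backslash\HH$ have total degree at most $N$ over $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z\subset yK$ be the quasigeodesic given by Proposition \ref{prop-rung}(3), and let $\pr$ be nearest point projection to $Z$ in $G_1$. By \eqref{eq-shift}, $\theta_\ell$ is coarsely monotone along $Z$ and increases by one in each period. We claim that $\theta_\ell(g)=\theta_\ell(\pr g)+O(1)$ for all $g\in G_1$.

By \eqref{eq-shift}, on a section $s_\tau(Q_1)$ the function $\theta_\ell$ is within $O(1)$ of the median value of $p_\ell$ on $\tau$. A section is uniformly quasiconvex and meets each neighborhood of $yK$ in a uniformly bounded set. So its image under $\pr$ is uniformly bounded. We may therefore assume $g\in yK$.

Let $x\in Z$ be nearest to $g$ in the fiber metric, so that $\theta_\ell(x)=\theta_\ell(g)+O(1)$. Fix a large constant $l$. If $\pr g$ is farther than $l$ from $x$ along $Z$, let $z$ be the point between them at distance $l$ from $x$. The Gromov product $(g|x)_z$ is $l+O(1)$ in the fiber. It is thus large in $G_1$ too, by continuity of the Cannon--Thurston extension. As $(x|\pr g)_z$ is bounded in $G_1$, so is $(g|\pr g)_z$. Since $\pr g$ is a nearest point, it is at bounded distance from $z$. The claim follows, and with it (1).

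Let $k$ generate the stabilizer of $\ell$. If $|\theta_\ell(h)-\theta_\ell(h')|$ is large, then by the claim a geodesic $[h,h']$ follows $Z$ for many periods. So many points $k^ix$ lie in a fixed neighborhood of $H$, which is a finite union of right cosets of $H$. Two lie in the same coset, so a nontrivial power of $k$ lies in $H$. For the second assertion of (2), take $h,h'$ to be large positive and negative powers of an element translating the periodic line.

Fix $x\in Z$. The total degree in (3) is the number of cosets $H_0k'\subset K$ with $k'\ell$ periodic. For such $k'$, the quasigeodesic $k'Z$ has its endpoints in the limit set of $H$. So $k'x$ lies in a fixed neighborhood of $H$, which leaves boundedly many cosets.
\end{proof}

\noindent{\bf Chains and the lower bound:}

\begin{lemma}\label{lem-finite}
If $H_0$ is thin, then $d(H)\le N+1$. Here $N$ may be any bound for the total degrees in Lemma \ref{lem-proj}(3) over the curves $c_2,\dots,c_k$ of chains.
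\end{lemma}

\begin{proof}
For $i\ge2$, let $\delta_i$ be the total degree of the components over $c_i$ contained in $Y_i$. Above each point of $c_i\cap c_{i+1}$ they have $\delta_i$ points, all lying on components over $c_{i+1}$ contained in $Y_{i+1}$. So $\delta_i\le\delta_{i+1}$. If equality holds, these components form a finite cover of the graph $c_i\cup c_{i+1}$. The subsurface filled by this graph then shows that $H_0$ is not thin. Hence $1\le\delta_2<\dots<\delta_k\le N$.
\end{proof}

\begin{lemma}\label{lem-lower}
If there is a chain of length $k$, then $\Delta_H^{\Aut(K)}(n)\succeq n^k$.
\end{lemma}

\begin{proof}
Assume $k\ge2$. Take the base point on $Y_1$, away from all crossings, and let $x\in H_0$ be the class of $Y_1$. Let $T_i$ be the Dehn twist about $c_i$, supported in a thin annulus just to one side of $c_i$. Let $m=m_0n$, where $m_0$ is a common multiple of the degrees of the closed geodesics making up $Y_k$. The twist $T_i^m$ changes a loop by inserting $c_i^{\pm m}$ each time it crosses the annulus. So it sends the image of $\pi_1(Y_{i-1})$ in $K$ into that of $\pi_1(Y_i)$. Hence $x_n=T_k^m\cdots T_2^m(x)$ lies in a fixed finitely generated subgroup of $H_0$. The element $x_n^n$ has length $O(n)$ in $\Aut(K)$.

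For simple closed curves we have $\bigl|i(T_c^{\pm m}u,u')-m\,i(u,c)\,i(c,u')\bigr|\le i(u,u')$ \cite[Proposition 3.4]{FM}. Let $u$ be a simple closed curve crossing $c_k$. By induction, $m^{1-k}\,T_2^{-m}\cdots T_k^{-m}u$ converges, as a measured lamination, to a positive multiple of $c_2$. Intersection number is continuous \cite{Bon} and $i(c_1,c_2)>0$. So $i(x_n,u)\ge n^{k-1}/C$ for large $n$. Thus $|x_n^n|_K\ge n^k/C$, and Lemma \ref{lem-SS} finishes the proof.
\end{proof}

\noindent{\bf Spirals:}
Fix a geodesic triangulation of $\Sigma$ with no vertex on a closed geodesic. Let $D_0$ bound the diameters of its triangles. The next lemma is in the spirit of the theorem of Rafi and Schleimer \cite{RS} that lifted curves have large projections only to symmetric subsurfaces. Our proof uses return words, as in the study of interval exchanges.

\begin{lemma}\label{lem-spiral}
For all $N'$ and $M'$ there is $C'$ with the following property. Let $B<K$ be thin. Let $\sigma$ be a segment of a simple line, with $|\sigma|\ge C'$, whose image in $B\backslash\HH$ meets at most $N'$ triangles. Then there is a simple line $\ell$ whose $(D_0+1)$-neighborhood contains a subsegment of $\sigma$ of length at least $\max(|\sigma|/C',M'|\ell|)$.
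\end{lemma}

\begin{proof}
Let $w$ be the simple closed geodesic under $\sigma$. Code its subpaths, in both directions, by the words of co-oriented edges that they cross. Word length is comparable to length. At most $Ck$ words of length $k$ occur. Indeed, the crossings of a co-oriented edge with a given past are consecutive along that edge, because $w$ is simple. One point of the edge separates the crossings that next turn left from those that next turn right. So at most one word with given length and last letter has two extensions.

Let the \emph{degree} of a word be the number of its lifts within the triangles of $B\backslash\HH$ met by $\sigma$. For subwords of $\sigma$ it lies between $1$ and $N'$. Restriction of lifts to a subword is injective. Fix a small $\epsilon>0$, and start with the word $\omega$ of $\sigma$. If a subword of length $2\lfloor\epsilon|\omega|\rfloor+1$ has larger degree, replace $\omega$ by it. After at most $N'$ replacements, all such subwords have the same degree as $\omega$. One of them, $u$, occurs at least $1/(C\epsilon)$ times in $\omega$. Also $|u|\ge\epsilon^{N'+1}|\sigma|/C$.

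Let $x_1,\dots,x_s\in\sigma$ be the middle crossings of these occurrences, in order. Let $J$ be the smallest interval in the middle edge of $u$ that contains their images. Let $\Theta\subset\Sigma$ be the union of $J$ and the image of $[x_1,x_s]$. By simplicity, each crossing of $J$ by this image is the middle of an occurrence of $u^{\pm1}$ in $\omega$. At every occurrence, restriction is a bijection from the lifts of $\omega$ to the lifts of $u$. So the corresponding lifts of $J$ and $[x_1,x_s]$ form a finite cover of $\Theta$ inside $B\backslash\HH$.

The image $V$ of $\pi_1(\Theta)$ in $K$, based at $x_1$, is the group of the subsurface filled by $\Theta$. Since $B$ is thin, this subsurface is an annulus or a pair of pants. There are distinct $g_i\in V$ that carry the edges crossed by the first occurrence of $u$ to those crossed by the $i$th.

We use the following observation. If sufficiently many edge crossings of $\sigma$ have distances to a closed convex set that agree up to $D_0$, then all lie within $D_0+1$ of that set. This holds because, along a geodesic, the distance is a convex function whose slope is bounded away from zero wherever its value is at least $1$.

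We claim that there is a simple line $\ell$ such that $g_i^{-1}\ell$ is the same line for at least $s/C$ indices $i$. For an annulus, take the axis of $V$. For a pair of pants, let $Y$ be the convex hull of the limit set of $V$. For small $\epsilon$, the observation puts all $x_i$ within $D_0+1$ of $Y$. Tile $Y$ by the usual right-angled hexagons. A point of a hexagon is within $\operatorname{diam}\Sigma$ of $\partial Y$. By reflection in the seams, it is that close to one of the three boundary lines of its own hexagon. The line containing $\sigma$ either misses the interior of $Y$, or meets $Y$ in a lift of a simple arc of the pair of pants. Such an arc joins boundary lines of one hexagon or of two adjacent ones. In either case, all $x_i$ lie within $O(1)$ of a union of at most four boundary lines. One of these, $\ell$, is near at least $s/4$ of the $x_i$. The corresponding $g_i^{-1}\ell$ are boundary lines near $x_1$. There are boundedly many such lines, since they bound disjoint half-planes. This proves the claim.

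For these indices, the occurrences of $u$ differ by distinct translations along $\ell$. Apply the observation to their initial points and to their terminal points. The subsegment of $\sigma$ spanned by these occurrences then lies within $D_0+1$ of $\ell$. It contains $u$, and its length is at least $(s/C-1)|\ell|-D_0$. Choose $\epsilon$ small in terms of $M'$, and then $C'$ large.
\end{proof}

\noindent{\bf The upper bound:}
Assume that $H_0$ is thin. Put $d=d(H)$ and $M=M_0+2$. For simple closed geodesics, write $c\to c'$ if a lift of $c$ crosses a lift of $c'$ and has winding at least $M$ about it. Call a line \emph{$c$-saturated} if all lifts of $c$ that cross it are periodic. Lifts of $c$ are $c$-saturated, since no other lift crosses them.

\begin{lemma}\label{lem-tower}
Let $c_1\to\dots\to c_k$. If $c_1$ has a periodic lift, then $k\le d$. If a periodic $c_1$-saturated line crosses a lift of $c_1$, then $k\le d-1$.
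\end{lemma}

\begin{proof}
We show that if $c\to c'$, then a periodic $c$-saturated line $\ell$ is $c'$-saturated. Let $\ell'$ be a lift of $c'$ crossing $\ell$. By Lemma \ref{lem-proj}(2), we may assume that $\ell$ has winding less than $M_0$ about $\ell'$. Some lift of $c$ has winding at least $M$ about $\ell'$, and after translation along $\ell'$ it crosses $\ell$. This lift is then periodic, and so $\ell'$ is periodic by Lemma \ref{lem-proj}(2).

It follows that periodic lifts of $c_i$ are $c_j$-saturated for all $j\ge i$. So a periodic lift of $c_1$, followed by $c_2,\dots,c_k$, gives a chain of length $k$. Likewise the line in the second statement, followed by $c_1,\dots,c_k$, gives a chain of length $k+1$.
\end{proof}

Call $c$ a \emph{top curve} if it has a periodic lift and there is a sequence $c=c_1\to\dots\to c_d$. A \emph{top line} is any lift of a top curve. By Lemma \ref{lem-tower}, distinct top lines have winding less than $M$ about each other.

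Let $1=g_0,\dots,g_n=h$ be an edge path in $\Aut^+(K)$, with $h\in H$ and $n\ge1$. Put $m_\ell=|\theta_\ell(h)-\theta_\ell(1)|$. By (T1) and (T3), $m_\ell\le Cn$ for every simple line $\ell$. For top lines, the same bound holds for the sum.

\begin{lemma}\label{lem-budget}
There is $M_1$, independent of $h$, such that $\sum m_\ell\le Cn$, where the sum is over all top lines with $m_\ell\ge M_1$.
\end{lemma}

\begin{proof}
Put $\zeta_j=g_j\zeta$, $\alpha=\zeta_0$ and $\beta=\zeta_n$. If $\alpha=\beta$ the sum is empty. Otherwise let $\lambda$ be the line from $\alpha$ to $\beta$. For each line $\ell$ in the sum, let $I_\ell\subset\lambda$ be the projection of $\ell$, extended by length $1$ at each end. It has length $m_\ell|\ell|+O(1)$ and lies within $O(1)$ of $\ell$. For distinct $\ell,\ell'$ and large $M_1$,
$$|I_\ell\cap I_{\ell'}|\le M\min(|\ell|,|\ell'|)+O(1)<\tfrac13\min(|I_\ell|,|I_{\ell'}|).$$
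So these intervals are linearly ordered, and no point lies in three of them.

For each $\ell$ we will choose disjoint arcs $U^-\ni\alpha$ and $U^+\ni\beta$ in $\partial K$. Let $U_\ell$ be the complement of their union, and $\nu_\ell=\#\{j:\zeta_j\in U_\ell\}$. There are then $j<j'\le j+\nu_\ell+1$ with $\zeta_j\in U^-$ and $\zeta_{j'}\in U^+$. We will show that
\begin{equation}\label{eq-time}
m_\ell\le C(\nu_\ell+1),
\end{equation}
with $C$ independent of $M_1$, and that each point of $\partial K$ lies in boundedly many $U_\ell$. For $M_1\ge2C$ this gives $m_\ell\le2C\nu_\ell$, and the lemma follows.

\smallskip\noindent\emph{Lines that do not cross $\lambda$.}
Let $U^-$ and $U^+$ consist of the points projecting to $\lambda$ before and after $I_\ell$. Both arcs lie on the same side of $\ell$, and $p_\ell$ varies by $O(1)$ on each. So (T1) and (T3), applied to $g_j$ and $g_{j'}$, give \eqref{eq-time}. Each point lies in at most two of these sets $U_\ell$.

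\smallskip\noindent\emph{Lines that cross $\lambda$.}
Let $\ell$ cover $c$. List the lifts of $c$ that cross $\lambda$ in order as $\ell_i$, $i\in\mathbb Z$, with $\ell_0=\ell$. There are infinitely many in each direction, because $\alpha$ and $\beta$ are fixed points of filling elements. Orient them so that $\alpha$ is on the left.

One of $\ell_1,\dots,\ell_{2N+1}$ is not periodic. Otherwise, by Lemma \ref{lem-proj}(3), some $k\in H_0$ carries one of these oriented lines to another. The lifts of $c$ crossing the axis of $k$ are exactly the $\langle k\rangle$-translates of these two lines and of the $\ell_i$ between them. So that axis is $c$-saturated, contrary to Lemma \ref{lem-tower}. Fix a non-periodic $\ell_i$ in this range. Then $m_{\ell_i}<M_0$.

Let $U^-$ and $U^+$ be the arcs cut off by $\ell_{-1}$ and $\ell_{2N+2}$. The functions $p_\ell$ and $p_{\ell_i}$ vary by at most $1$ on each. By (T3) and (T1),
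\begin{align*}
p_\ell(\beta)-p_\ell(\alpha)&=t_\ell^+(g_{j'})-t_\ell^-(g_j)+O(1)\\
&=t_\ell^+(g_j)-t_\ell^-(g_j)+O(\nu_\ell+1).
\end{align*}
The same holds with $\ell_i$ in place of $\ell$, with the same error term. By (T2), $m_\ell=m_{\ell_i}+O(\nu_\ell+1)$, which is \eqref{eq-time}.

It remains to count the crossing lines $\ell$ with $U_\ell$ containing a given $\xi$. At most $2N+4$ of them cover any one curve. Let $x$ be the projection of $\xi$ to $\lambda$, possibly an endpoint. At most two intervals $I_\ell$ contain $x$. Suppose that $\xi\in U_\ell\cap U_{\ell'}$, and that $I_\ell$, $I_{\ell'}$, $x$ occur in this order. We claim that the curves $c,c'$ under $\ell,\ell'$ do not cross.

Suppose they do. Orient $\ell'$ so that $p_{\ell'}$ increases along $\lambda$, and put $z=\ell\cap\lambda$. Then
$$p_{\ell'}(z)\le p_{\ell'}(\beta)-\tfrac23m_{\ell'}+O(1),\qquad p_{\ell'}(\xi)=p_{\ell'}(\beta)+O(1).$$
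Take a lift of $c$ crossing $\ell'$. Its winding is less than $M$. So at least $\frac23m_{\ell'}-M-O(1)$ of its translates along $\ell'$ separate $\{\alpha,z\}$ from $\{\xi,\beta\}$. For large $M_1$ this number exceeds $2N+2$, and so $\xi\notin U_\ell$. This proves the claim.

Thus the lines whose intervals lie before $x$ cover at most $3\,\mathrm{genus}(\Sigma)-3$ curves. The same argument applies after $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact}, and of Theorem \ref{thm-gap} for surfaces]
Suppose that a subsurface $W$ shows that $H_0$ is not thin. Alternating two crossing simple curves of $W$ gives arbitrarily long chains. A pseudo-Anosov map of $W$ preserves each characteristic finite index subgroup of $\pi_1(W)$. So $H_0$ is expanding, and Lemma \ref{lem-exp} applies.

Now let $H_0$ be thin. By Lemmas \ref{lem-finite} and \ref{lem-lower}, it remains to prove $|h|_H\le Cn^d$ for a path $g_0,\dots,g_n$ as above. By Lemma \ref{lem-exp}, this also shows that $H_0$ is not expanding.

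Let $\sigma_j$ and $J_j$ be given by Lemma \ref{lem-pieces}. Fix $j$ and a vertex $y\in\sigma_j$. The path $y^{-1}\sigma_j$ lies in $K$, and in boundedly many right cosets of the thin group $B=y^{-1}H_0y$. By Lemma \ref{lem-axes}, there is a segment $\sigma^0$ of a simple line, lying within $O(1)$ of $y^{-1}\sigma_j\cdot o$, with $|\sigma_j|\le C|\sigma^0|+C$. Its image in $B\backslash\HH$ meets at most $N'$ triangles, for a uniform $N'$.

Apply Lemma \ref{lem-spiral} repeatedly, with a large constant $M'$. If $|\sigma^{i-1}|\ge C'$, it gives a line $\ell_i$ and a long subsegment of $\sigma^{i-1}$ near $\ell_i$. Let $\sigma^i$ be a portion of this subsegment of length $|\ell_i|$. Lengths drop by a factor of at least $M'$, so the process stops at some $k\ge0$ with $|\sigma^k|<C'$. Let $w_i$ be the winding of $\sigma^0$ about $\ell_i$. Then
$$|\sigma^{i-1}|\le Cw_i|\sigma^i| .$$
By \eqref{eq-shift} and Lemma \ref{lem-proj}(1),
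$$M'-O(1)\le w_i\le\operatorname{diam}\theta_{y\ell_i}(J_j)+O(1)\le m_{y\ell_i}+O(1)\le Cn,$$
with errors independent of $M'$. For large $M'$, the line $y\ell_1$ is therefore periodic. Also $\ell_i\ne\ell_{i+1}$, and $\ell_i$ has winding at least $M'-O(1)$ about $\ell_{i+1}$. By \eqref{eq-shift} the same holds for $y\ell_i$ and $y\ell_{i+1}$. So the curves $c_i$ under the $y\ell_i$ satisfy $c_1\to\dots\to c_k$. By Lemma \ref{lem-tower}, $k\le d$.

If $k<d$, we conclude that $|\sigma_j|\le Cn^{d-1}$. If $k=d$, then $\ell(j)=y\ell_1$ is a top line, and
$$|\sigma_j|\le Cn^{d-1}\bigl(1+\operatorname{diam}\theta_{\ell(j)}(J_j)\bigr).$$
The $J_j$ have disjoint interiors in one geodesic from $1$ to $h$. So Lemma \ref{lem-proj}(1) gives, for each top line $\ell$,
$$\sum_{\ell(j)=\ell}\operatorname{diam}\theta_\ell(J_j)\le m_\ell+C\,\#\{j:\ell(j)=\ell\}.$$
At most $n$ lines occur. By Lemma \ref{lem-budget}, the right sides sum to at most $Cn$ over these lines. Hence $\sum_j|\sigma_j|\le Cn^d$, and Lemma \ref{lem-pieces} completes the proof.
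\end{proof}

\subsection{Examples}

\begin{prop}\label{prop-examples}
For every $K$, every $Q_1$ and every integer $d\ge1$, there is an infinite index quasiconvex subgroup $H<G_1$ with $\Delta_H^{\Aut(K)}(n)\simeq n^d$.
\end{prop}

\begin{proof}
The case $d=1$ is trivial, so let $d=N+1\ge2$. First let $K=\pi_1(\Sigma)$. Let $W$ be the one-holed torus filled by the geodesics $a$ and $b$, based at their crossing point. Define a graph $S_N$ on the vertices $1,\dots,N$ as follows. There is a loop labeled $a$ at $1$. The vertices $i$ and $i+1$ are joined by two oppositely directed edges, labeled $b$ for odd $i$ and $a$ for even $i$. Let $u=bab^{-1}a^{-1}$ and $u'=b^{-1}aba^{-1}$. These are peripheral in $W$, and they leave the base point on opposite sides of $a$. For $k$ large and sufficiently divisible, put
$$H=\langle\pi_1(S_N,1),\,u^k,\,u'^k\rangle .$$

The Stallings graph of $H$ is obtained from $S_N$ by attaching finite trees, and then at most two long arcs that read powers of a commutator. A cyclically reduced primitive word of $\langle a,b\rangle$ never contains a letter together with its inverse. So all cycles reading powers of such words lie in $S_N$. One label is missing at the vertex $N$ of $S_N$, so $H$ has infinite index in $\pi_1(W)$. Hence $H$ is thin, and it is quasiconvex in $G_1$ by the Scott--Swarup theorems. In any chain, the curves $c_i$ with $i\ge2$ are non-peripheral simple curves of $W$, and are therefore primitive. Lemma \ref{lem-finite} gives $d(H)\le N+1$.

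Let $Y_1$ be the closed geodesic of $u^ku'^k$. The elements $u^k$ and $u'^k$ fix adjacent vertices of the tree dual to $a$, and neither fixes the edge between them. So $Y_1$ crosses the preimage of $a$. It is homotopic to a loop that meets the preimage of $a\cup b$ only at the vertex $1$. So every component over $a$ or $b$ that crosses $Y_1$ passes through that vertex. Taking $c_2,c_3,\dots$ to be $a,b,a,\dots$ gives $Y_{i+1}=Y_1\cup S_i$ for $i\le N$. Thus $d(H)=N+1$, and Theorem \ref{thm-exact} applies.

For $K=F_r$, take the same subgroup of $F_2=\langle a,b\rangle<F_r$. The twists used in Lemma \ref{lem-lower} restrict to $F_2$ and extend to $F_r$, which gives the lower bound. Now lift a free finite index subgroup $\Phi<SL_2(\mathbb Z)$ to the mapping class group of $W$ relative to its boundary. Then $F_2\rtimes\Phi$ has finite index in $\Aut(F_2)$, and it maps to $\Aut(\pi_1\Sigma)$ extending the inclusion of $F_2$. Together with fact (b), this gives $|h|_{\Aut(\pi_1\Sigma)}\le C|h|_{\Aut(F_r)}$ for $h\in H$. The upper bound now follows from the surface case.
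\end{proof}

When $G=\Aut(\pi_1\Sigma)$, Theorem \ref{thm-exact} removes the factor $n$ from Theorem \ref{thm-general}(1): enlarge $A$ until $d(A)=d(H)$. The step responsible is Lemma \ref{lem-budget}, for which we have no analog in $\Aut(F_r)$. We leave the following open.

\begin{prob}\label{prob}
Let $K=F_r$, and suppose that $H\cap K$ is not expanding. Is $\Delta_H^{\Aut(K)}(n)\simeq n^d$ for an integer $d$? For either kind of fiber, can the factor $n$ in Theorem \ref{thm-general}(1) be removed for all $Q$?
\end{prob}

\end{document}
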